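\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Least Favorable Distributions for Minimum-Distance Inference under Curvature and Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how far the null distribution of a minimum-distance statistic can depart from chi-square when the null hypothesis is curved or singular. In the Gaussian model, let the null be a manifold of dimension $p$ and codimension $q$ with curvature at most $1/R$. For critical distances up to $R$, the upper tail of the statistic is bounded by that of a noncentral chi-square with $q$ degrees of freedom and noncentrality $(p/2R)^2$. No better bound in terms of $q$ and $p/R$ exists. Curvature therefore raises critical values only at second order, whereas the existing geometric bound raises them at first order. At points of degeneracy curvature is unbounded. There we find the exact least favorable distribution, over all dimensions, for polynomial parameters of degree two and of every odd degree. In particular, after a bias correction the critical value $4$ gives $95\%$ coverage for every quadratic parameter. A further correction makes the usual chi-square critical value valid in finite samples for every polynomial parameter. None of the procedures involves randomization, simulation or a tuning parameter.

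\medskip
\noindent Keywords: Minimum Distance Inference, Curved Null, Degeneracy, Stochastic Localization

\noindent JEL Codes: C12, C13, C18
\end{abstract}

\section{Introduction}\label{sec:intro}

A common way to test $q$ nonlinear restrictions is to measure the distance from an asymptotically normal estimator to the null set and compare its square with a $\chi^2_q$ quantile. The justification is that the null set is nearly flat on the scale of the sampling error. This can fail under weak identification, with many nuisance parameters, and near points where the gradient of the restriction vanishes. The researcher then needs to know how large the statistic can be under the null.

Two answers are available. \citet{AM} bound the statistic in terms of the maximal curvature of the null set. Their bound is general, but it is conservative even at moderate curvature, and it tends to the projection bound near a point of degeneracy. \citet{BN} show that no adjustment is needed for certain hyperbolas in the plane, including those that arise in mediation analysis. Their argument compares arc lengths on circles and is specific to two dimensions. In higher dimensions they use a two-step simulated critical value. This leaves the basic question open: what is the least favorable distribution of the statistic?

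Our first contribution answers this question for curved nulls of any codimension. If the null manifold has dimension $p$ and curvature at most $1/R$, then in the range relevant for testing the statistic is dominated by a noncentral $\chi^2_q$ variable with noncentrality $m^2$, where $m=p/2R$. High-dimensional spheres attain this law in the limit, so it is least favorable. In the same limit the bound of \citet{AM} is the law of $(\chi_q+m)^2$. With twenty restrictions and $m=1$, the $5\%$ critical value is $31.4$ for a flat null, $43.6$ by their bound, and $33.0$ by ours.

Our second contribution concerns degeneracy, where no curvature bound holds. For a scalar polynomial parameter, we show that the worst case of the bias-corrected statistic over all dimensions equals its worst case in dimension one. We compute it for degree two and for every odd degree. For sums of products of independently estimated coefficients the correction is zero, so the result applies to the ordinary statistic. In the asymptotic setting of \citet{BN} we obtain a simple rule: subtract the second-order bias from the minimum-distance interval and replace $1.96$ by $2$. The rule is uniformly valid in every dimension, and the Hessian may be singular. Finally, we give a confidence set that uses the unadjusted $\chi^2_q$ quantile and is valid in finite samples for any vector of $q$ polynomials.

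All of these results come from one reduction. A Gaussian vector can be written as a mixture of Gaussian vectors of rank at most $q$, whose centers are steered to suit the hypothesis. A problem with many nuisance parameters then becomes a problem in $q$ dimensions.

Section~\ref{sec:examples} sets up the model and gives examples. Section~\ref{sec:reduction} states the reduction, and Section~\ref{sec:inference} the results on inference. Section~\ref{sec:comparison} compares critical values and Section~\ref{sec:conclusion} concludes. Proofs are in Appendices~\ref{app:A} and~\ref{app:B}.

\subsection{Literature Review}

The effect of curvature on likelihood regions was studied through approximations by \citet{Beale} and \citet{BW}. The best general finite-sample bound we know of is that of \citet{AM}, which \citet{KSS} apply to variance components. That bound holds for each realization of the noise, so the curvature is allowed to point against the noise every time. Our bound holds in distribution, and this is the source of the gain. The condition on curvature in our first theorem is the one that appears in Proposition 4.1 of \citet{BN}.

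A second literature studies tests at singular points. \citet{Drton} treats likelihood ratio statistics, and \citet{DX} and \citet{DRZ} treat Wald statistics. \citet{vGvG} and \citet{MC} construct powerful tests of the hypothesis that a product of two coefficients is zero. Our bounds hold at every parameter value, and so they yield confidence sets.

Our method is the stochastic localization of \citet{Eldan}. \citet{Klartag} used it to write a complex Gaussian measure as a mixture of low-rank Gaussians centered on a complex-analytic set, and he asked what can be done for real submanifolds. Theorem~\ref{thm:needle}(b) is modeled on his construction. In the real case we let the center leave the manifold and bound how far it goes. \citet{EKZ} localize an Ising measure to rank one while holding one expectation fixed, in analogy with the needles of \citet{KLS}. Theorem~\ref{thm:needle}(a) is the Gaussian version of their idea, with $q$ expectations. We give a self-contained discrete-time proof of both parts. Tail comparisons related to our Lemma~\ref{lem:compare}, for central quadratic forms, appear in \citet{SB}. To our knowledge the results of Section~\ref{sec:inference} are new.

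\section{Overview and Examples}\label{sec:examples}

Except where an estimator is introduced explicitly, we observe
\[
X\sim N(\theta,I_d).
\]
A known nonsingular covariance matrix is reduced to this case by a linear change of variables. The minimum-distance statistic for $H_0:\theta\in M$ is
\[
T=\dist(X,M)^2=\inf_{y\in M}|X-y|^2,
\]
which is also the likelihood ratio statistic. Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. We write $Z$ for a standard normal vector, $\xi$ for a standard normal scalar, and $\chi^2_q(\lambda)$ for a chi-square variable with $q$ degrees of freedom and noncentrality $\lambda$, so that its mean is $q+\lambda$.

\begin{example}[Nonlinear Minimum Distance]\label{ex:md}
A structural model links $d$ reduced-form parameters to a parameter of interest and $p$ nuisance parameters. Fixing the parameter of interest leaves a $p$-dimensional manifold $M$, and there are $q=d-p$ restrictions. Weak identification of the nuisance parameters can keep $M$ curved in large samples \citep{AM}.\qed
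\end{example}

\begin{example}[Mediation through Many Paths]\label{ex:mediation}
With $K$ mediators, the total indirect effect is $g(\theta)=\sum_{k\le K}\theta_{1k}\theta_{2k}$. Longer causal chains give sums of products of three or more coefficients. The gradient vanishes at the origin, and level sets near the origin have arbitrarily large curvature. Suppose the coefficients of different stages are estimated independently. Then $g$ is linear in each independent block, so it is harmonic in standardized coordinates.\qed
\end{example}

\begin{example}[Variance Components]\label{ex:variance}
Explained variances, covariances of fixed effects and concentration parameters are quadratic forms in regression coefficients. The form may be singular or indefinite, and $d$ may be large.\qed
\end{example}

\section{Reduction to the Number of Restrictions}\label{sec:reduction}

\subsection{Preliminaries}

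Let $\mathcal S$ be the set of symmetric $d\times d$ matrices $S$ with $0\preceq S\preceq I_d$. For a function $h$ on $\R^d$, put
\[
\mu_h(a,S)=\E\,h(a+S^{1/2}Z),\qquad a\in\R^d,\ S\in\mathcal S.
\]

\begin{definition}[Needle Decomposition]
A \emph{$q$-needle decomposition} of $N(\theta,I_d)$ is a random pair $(a,S)\in\R^d\times\mathcal S$ such that $S$ has rank at most $q$ and $a+S^{1/2}Z\sim N(\theta,I_d)$ when $Z$ is independent of $(a,S)$.
\end{definition}

The pair $(a,S)$ is a device for proofs. It is never observed or simulated.

We measure curvature by the second fundamental form $\II$. For a unit tangent vector $v$ at $y\in M$, the vector $\II_y(v,v)$ is the acceleration in $\R^d$ of the geodesic that leaves $y$ in direction $v$.

\begin{assumption}[Curvature]\label{as:curv}
$M$ is a smooth, possibly immersed, submanifold of $\R^d$ of dimension $p=d-q$, with $p,q\ge1$. It has no boundary and is complete in the induced metric. For a positive semidefinite matrix $A$ and some $R\in(0,\infty]$,
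\[
|\II_y(v,v)|\le v'Av+|v|^2/R\qquad\text{for all }y\in M\text{ and }v\in T_yM.
\]
\end{assumption}

With $A=0$, this says that the maximal curvature is at most $1/R$, as in \citet{AM}. The matrix $A$ allows some directions to be more curved than others. For example, suppose $M$ is the graph of a smooth $f:\R^p\to\R^q$ with $|D^2f[u,u]|\le u'A_1u$. Then the assumption holds with $R=\infty$ and $A=\operatorname{diag}(A_1,0)$.

\subsection{The Decomposition}

\begin{thm}\label{thm:needle}
\begin{enumerate}
\item[(a)] Let $h:\R^d\to\R^q$ be continuous with at most polynomial growth. There is a $q$-needle decomposition of $N(\theta,I_d)$ such that, almost surely,
\[
\mu_h(a,S)=\E\,h(\theta+Z).
\]
\item[(b)] Let Assumption~\ref{as:curv} hold and let $\theta\in M$. There is a $q$-needle decomposition of $N(\theta,I_d)$ such that, almost surely,
\[
\dist(a,M)\le\tfrac12\tr\big[(A+I_d/R)(I_d-S)\big].
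\]
\end{enumerate}
\end{thm}

The idea is to reveal the noise a little at a time. As long as the unrevealed noise has rank above $q$, it contains a direction that is tangent to the constraint. Revealing noise in that direction has no first-order effect on the constraint. In (a) the second-order effect has mean zero and disappears in the limit. In (b) it accumulates, at a rate of half the curvature per unit of revealed variance.

\section{Minimum Distance Based Inference}\label{sec:inference}

\subsection{Curved Null Hypotheses}

Let $x_q=2$ if $q=1$, and $x_q=4$ if $q\ge2$.

\begin{thm}[Least Favorable Law under Curvature]\label{thm:curv}
\begin{enumerate}
\item[(a)] Let Assumption~\ref{as:curv} hold, and put
\[
m=\frac{p}{2R}+\frac{\tr A}{2}.
\]
For every $\theta\in M$ and every $c>0$ with
\begin{equation}\label{eq:range}
q+m^2+x_q\le c^2\le R^2,
\end{equation}
we have
\[
P(T\le c^2)\ge P\big(\chi^2_q(m^2)\le c^2\big).
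\]
\item[(b)] For every $q\ge1$ and $m>0$ there is a sequence of null manifolds satisfying Assumption~\ref{as:curv}, with $A=0$, $p/2R=m$ and $R\to\infty$, along which $T$ converges in distribution to $\chi^2_q(m^2)$ under the null.
\end{enumerate}
\end{thm}

A level $\alpha$ test therefore takes $c^2$ to be the larger of $q+m^2+x_q$ and the $1-\alpha$ quantile of $\chi^2_q(m^2)$. At the $5\%$ level the quantile is the larger one, except when $q=2$, where it can fall short by at most $0.01$. This follows from Lemma~\ref{lem:compare} and the central quantiles for $q=1,2,3$.

The upper restriction in \eqref{eq:range} is void when $R=\infty$. If the maximal curvature is some $\kappa>1/c$, one can take $A=\kappa I_d$ and $R=\infty$. The theorem then applies with $m=\kappa d/2$.

\begin{remark}
The requirement $c\le R$ is the curvature condition in Proposition 4.1 of \citet{BN}. For hyperbolas in the plane they obtain the central $\chi^2_1$ bound, which is sharper than ours in that case. Part (b) shows that the central bound cannot hold in all dimensions, and it identifies the law that replaces it. The sharpness in (b) is over all $p$. We do not claim that the bound is attained for each fixed $p$.\qed
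\end{remark}

\begin{remark}
Suppose $q=1$ and $M$ separates $\R^d$ into two parts. The Gaussian isoperimetric inequality then gives a noncentral bound in which $m$ is replaced by the median of the signed distance. When $q\ge2$ there is no signed distance and that argument is unavailable.\qed
\end{remark}

\subsection{Degenerate Parameters}\label{sec:degenerate}

Now let $g:\R^d\to\R$ be a polynomial, with no condition on its gradient. Its unbiased estimator is $\tilde g(X)$, where
\[
\tilde g=e^{-\Delta/2}g=g-\tfrac12\Delta g+\tfrac18\Delta^2g-\cdots
\]
and $\Delta$ is the Laplacian. The bias-corrected statistic for $H_0:g(\theta)=\tau$ is
\[
\tilde T(\tau)=\inf\{|X-y|^2:\tilde g(y)=\tau\}.
\]
If $g$ is quadratic, the correction is a constant shift of $\tau$. If $g$ is harmonic, as in Example~\ref{ex:mediation}, then $\tilde T$ is the ordinary minimum-distance statistic. Define
\[
F_\ell(c)=\inf_\varphi P\big(\dist(\xi,\varphi^{-1}(0))\le c\big),
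\]
where $\varphi$ ranges over the nonzero polynomials on $\R$ of degree at most $\ell$ with $\E\varphi(\xi)=0$. This is the worst coverage probability when $d=1$.

\begin{thm}[Least Favorable Law under Degeneracy]\label{thm:poly}
Let $\ell\ge1$ and $c>0$.
\begin{enumerate}
\item[(a)] Taking the infimum over all $d$, all $\theta\in\R^d$ and all polynomials $g$ of degree at most $\ell$,
\[
\inf P\big(\tilde T(g(\theta))\le c^2\big)=F_\ell(c).
\]
The infimum is unchanged if $g$ is required to be harmonic.
\item[(b)] For degree two,
\[
F_2(c)=\inf_{r\ge1}P\big(\min\{|\xi-r|,\,|\xi+1/r|\}\le c\big),\qquad\text{and}\qquad F_2(2)>0.95.
\]
\item[(c)] For odd degree,
\[
F_{2k-1}(c)=P\big(\chi^2_1(t_k^2)\le c^2\big),
\]
where $t_k$ is the largest zero of the Hermite polynomial $\mathit{He}_k$ orthogonal under $N(0,1)$. In particular $t_2=1$ and $t_3=\sqrt3$.
\end{enumerate}
\end{thm}

So the critical value $4$ is valid at the $5\%$ level for every quadratic parameter in every dimension. The usual value $3.84$ is not quite valid over this class. Evaluating (b) numerically gives a worst-case size of about $5.4\%$.

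The quadratic case extends to smooth functions of general estimators. Let $\hat\theta$ estimate $\theta_P$, for $P$ in a class $\mathcal P$, with $d$ fixed.

\begin{assumption}\label{as:asy}
\begin{enumerate}
\item[(i)] $\theta_P$ lies in a compact set $\Theta$, and $g$ is twice continuously differentiable on an open set $U\supset\Theta$. At no point of $\Theta$ do $\nabla g$ and $\nabla^2g$ both vanish.
\item[(ii)] For some $r_n\to\infty$, the bounded Lipschitz distance between the law of $r_n(\hat\theta-\theta_P)$ and $N(0,\Sigma_P)$ tends to zero uniformly over $\mathcal P$.
\item[(iii)] The eigenvalues of $\Sigma_P$ are bounded above and away from zero over $\mathcal P$, and $\hat\Sigma-\Sigma_P\to0$ in probability uniformly over $\mathcal P$.
\end{enumerate}
\end{assumption}

Let $\hat b=\tr\big(\hat\Sigma\nabla^2g(\hat\theta)\big)/(2r_n^2)$, and define
\[
\mathrm{CI}_n(c)=\big\{g(y)-\hat b:\ y\in U,\ r_n^2(\hat\theta-y)'\hat\Sigma^{-1}(\hat\theta-y)\le c^2\big\}.
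\]
This is the minimum-distance interval, shifted by $\hat b$.

\begin{thm}\label{thm:asy}
Under Assumption~\ref{as:asy}, for every $c>0$,
\[
\liminf_{n\to\infty}\inf_{P\in\mathcal P}P\big(g(\theta_P)\in\mathrm{CI}_n(c)\big)\ge F_2(c).
\]
In particular, $\mathrm{CI}_n(2)$ has uniform asymptotic coverage above $95\%$.
\end{thm}

Theorem 4.2 of \citet{BN} uses a known point of degeneracy with a Hessian of full rank, a first-step confidence set and a simulated critical value. None of these is needed here. At a point where $\nabla g\neq0$, the interval $\mathrm{CI}_n(2)$ is asymptotically $2\%$ longer than the delta-method interval.

\subsection{General Cases}

A further correction restores the central $\chi^2_q$ critical value. It works for vector-valued parameters and for degeneracy of any order. For $h:\R^d\to\R^q$, define
\[
\mathcal C_h(X)=\big\{\mu_h(X-Lz,\,LL'):\ L\in\R^{d\times q},\ \|L\|\le1,\ z\in\R^q,\ |z|\le c\big\}.
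\]

\begin{thm}\label{thm:exact}
Let $h$ be continuous with at most polynomial growth. For every $d$, $\theta$ and $c>0$,
\[
P\big(\E\,h(X)\in\mathcal C_h(X)\big)\ge P(\chi^2_q\le c^2).
\]
\end{thm}

For a vector of polynomials $g$, take $h=\tilde g$. Then $\E\,h(X)=g(\theta)$, and
\[
\mu_h(a,S)=\Big[\exp\Big(-\tfrac12\sum_{i,j}(I_d-S)_{ij}\,\partial_i\partial_j\Big)g\Big](a)
\]
is a finite sum. If $g$ is linear, $\mathcal C_h(X)$ is the Wald ellipsoid, so the bound cannot be improved. If $g$ is a scalar quadratic with Hessian $H$, then $\mathcal C_h(X)$ is the interval
\[
\Big\{g(X)-\tfrac12\tr H-z\,e'\nabla g(X)+\tfrac12(1+z^2)\,e'He:\ |e|\le1,\ |z|\le c\Big\}.
\]
It differs from the bias-corrected minimum-distance interval only in having $1+z^2$ in place of $z^2$. With $c=1.96$ it has coverage at least $95\%$ in every dimension.

\section{Comparison of Critical Values}\label{sec:comparison}

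For a null manifold with maximal curvature $1/R$, the bounding variable of \citet{AM} is
\[
\Big(\sqrt{(R+\chi_q)^2+\chi^2_p}-R\Big)^2,
\]
with $\chi_q$ and $\chi_p$ independent. As $p\to\infty$ with $m=p/2R$ fixed, it converges to $(\chi_q+m)^2$. For small $m$ its quantiles exceed those of $\chi^2_q$ by an amount of order $m$. The excess in Theorem~\ref{thm:curv} is of order $m^2$. Table~\ref{tab:cv} compares the two in this limit, where our value is the smallest valid one.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|cc|cc}
 & $m=0$ & \multicolumn{2}{c|}{$m=0.5$} & \multicolumn{2}{c}{$m=1$}\\
$q$ & $\chi^2_q$ & Theorem~\ref{thm:curv} & AM & Theorem~\ref{thm:curv} & AM\\ \hline
1 & 3.8 & 4.8 & 6.1 & 7.0 & 8.8\\
5 & 11.1 & 11.6 & 14.6 & 13.2 & 18.7\\
20 & 31.4 & 31.8 & 37.3 & 33.0 & 43.6
\end{tabular}
\caption{Critical values at the $5\%$ level as $p\to\infty$ with $m=p/2R$ fixed. AM is the bound of \citet{AM}.}\label{tab:cv}
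\end{table}

\section{Conclusion}\label{sec:conclusion}

For a curved null hypothesis, the worst case for the minimum-distance statistic is a noncentral chi-square law. Its noncentrality is determined by the product of the curvature and the number of nuisance parameters. For a degenerate polynomial parameter, the worst case after bias correction already occurs in one dimension. In both settings valid critical values are explicit and do not depend on any unknown local parameter. The exact worst case for a fixed number of nuisance parameters remains open.

\appendix

\section{Proofs and Supporting Results for Section~\ref{sec:reduction}}\label{app:A}

\textbf{Proof of Theorem~\ref{thm:needle}.}

If $q\ge d$ in part (a), take $(a,S)=(\theta,I_d)$. So assume $q<d$.

\emph{Step 1: the splitting scheme.} Fix $\varepsilon\in(0,1)$ and independent standard normal variables $\zeta_1,\zeta_2,\dots$. Start from $(a_0,S_0)=(\theta,I_d)$. Let $N$ be the first $j$ at which the $(q+1)$-th largest eigenvalue of $S_j$ is below $\varepsilon^2$.

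For $j<N$, let $V_j$ be a subspace of dimension at least $d-q$ that depends only on $\zeta_1,\dots,\zeta_j$. It is specified in Steps 2 and 3. It meets the span of $q+1$ leading eigenvectors of $S_j$ nontrivially. Choose, measurably, a unit vector $v_j$ in the intersection, and set
\[
a_{j+1}=a_j+\varepsilon\zeta_{j+1}v_j,\qquad S_{j+1}=S_j-\varepsilon^2v_jv_j'.
\]
The matrix $S_j$ dominates $\varepsilon^2$ times the projection onto that span, so $S_{j+1}\in\mathcal S$. Since $\tr S_j=d-j\varepsilon^2$, we have $N\le d/\varepsilon^2$.

Given the past, $\varepsilon\zeta_{j+1}v_j+S_{j+1}^{1/2}Z$ has law $N(0,S_j)$. Hence $\mu_f(a_{j\wedge N},S_{j\wedge N})$ is a martingale for every bounded continuous $f$, and
\begin{equation}\label{eq:mix}
\E\,\mu_f(a_N,S_N)=\E f(\theta+Z).
\end{equation}
Also $\E|a_N-\theta|^2\le d$. So along some sequence $\varepsilon\to0$, the pair $(a_N,S_N)$ converges in distribution to a limit $(a,S)$. The stopping rule forces $S$ to have rank at most $q$. Identity \eqref{eq:mix} passes to the limit because $\mu_f$ is bounded and continuous. Thus $(a,S)$ is a $q$-needle decomposition.

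\emph{Step 2: part (a).} First let $h$ be smooth with compact support, and let $K$ bound its second derivatives in unit directions. Take $V_j$ to be the kernel of the $q\times d$ Jacobian of $a\mapsto\mu_h(a,S_j)$ at $a_j$.

Put $\psi(t)=\mu_h(a_j+tv_j,S_{j+1})$, so that $|\psi''|\le K$. We have $\mu_h(a_j+tv_j,S_j)=\E\psi(t+\varepsilon\xi)$, where the expectation is over $\xi$ only. The choice of $v_j$ therefore gives $\E\psi'(\varepsilon\xi)=0$. It follows that $|\psi'(0)|\le K\varepsilon$, and so
\[
|\psi(\varepsilon\xi)-\psi(0)|\le K\varepsilon^2\big(|\xi|+\xi^2/2\big).
\]
The next increment of the martingale $\mu_h(a_j,S_j)$ is $\psi(\varepsilon\zeta_{j+1})-\E\psi(\varepsilon\xi)$. Its conditional second moment is thus at most $K'\varepsilon^4$, where $K'$ depends only on $K$. Summing over at most $d/\varepsilon^2$ steps,
\[
\E|\mu_h(a_N,S_N)-\mu_h(\theta,I_d)|^2\le K'd\varepsilon^2.
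\]
In the limit, $\mu_h(a,S)=\mu_h(\theta,I_d)$ almost surely.

For general $h$, choose smooth compactly supported $h_k$ with $\E|h-h_k|(\theta+Z)\to0$. Let $(a^k,S^k)$ be the decomposition for $h_k$. Then
\[
\E|\mu_h(a^k,S^k)-\mu_h(\theta,I_d)|\le2\,\E|h-h_k|(\theta+Z)\to0.
\]
These pairs are tight, because $\E|a^k-\theta|^2\le d$. The function $\mu_h$ is continuous by dominated convergence. So any limit in distribution is a decomposition with the required property.

\emph{Step 3: part (b).} Put $B=A+I_d/R$ and $\beta=\|B\|$. We carry along a point $y_j$ of the manifold, starting from $y_0=\theta$, and take $V_j=T_{y_j}M$. Let $\gamma$ be the geodesic with $\gamma(0)=y_j$ and $\gamma'(0)=v_j$. It is defined for all time by completeness. Set $y_{j+1}=\gamma(\varepsilon\zeta_{j+1})$.

We have $|\gamma'|=1$ and $|\gamma''|\le(\gamma')'B\gamma'\le\beta$. Hence $|\gamma'(t)-v_j|\le\beta|t|$, and therefore $|\gamma''(t)|\le v_j'Bv_j+2\beta^2|t|$. Integrating twice,
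\[
|\gamma(t)-y_j-tv_j|\le\tfrac12t^2\,v_j'Bv_j+\tfrac13\beta^2|t|^3.
\]
Apply this with $t=\varepsilon\zeta_{j+1}$ and sum over $j<N$. Since $\sum_{j<N}\varepsilon^2v_jv_j'=I_d-S_N$,
\[
|a_N-y_N|\le\tfrac12\tr\big[B(I_d-S_N)\big]+\frac{\varepsilon^2}{2}\sum_{j<N}(\zeta_{j+1}^2-1)\,v_j'Bv_j+\frac{\beta^2\varepsilon^3}{3}\sum_{j<N}|\zeta_{j+1}|^3.
\]
The second term is a stopped martingale with second moment at most $\beta^2d\varepsilon^2/2$. The third has expectation $O(\varepsilon)$. Because $\dist(a_N,M)\le|a_N-y_N|$, the limit $(a,S)$ satisfies the stated inequality.\qed

\section{Proofs for Section~\ref{sec:inference}}\label{app:B}

\subsection{Proofs of the Main Theorems}

\textbf{Proof of Theorem~\ref{thm:curv}.}

(a) Take the decomposition in Theorem~\ref{thm:needle}(b). It suffices to prove the bound conditionally on $(a,S)$, with $X=a+S^{1/2}Z$.

Let $\delta=q-\tr S$, which lies in $[0,q]$. Then $\tr(I_d-S)=p+\delta$ and $\tr[A(I_d-S)]\le\tr A$, so
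\[
\dist(a,M)\le m+\frac{\delta}{2R}.
\]
Let $y$ be a point of the closure of $M$ nearest to $a$. Write $a-y=w+u$ with $|w|\le m$ and $|u|\le\delta/2R$. With $Q=|w+S^{1/2}Z|^2$,
\[
\sqrt T\le\sqrt Q+\frac{\delta}{2R},\qquad \E Q\le m^2+q-\delta.
\]
Put $x=c^2-q-m^2$, so that $x\ge x_q$. On the event $Q-\E Q\le x$ we have
\[
Q\le c^2-\delta\le\Big(c-\frac{\delta}{2c}\Big)^2.
\]
Here $c-\delta/2c>0$, because $\delta\le q\le c^2$. Since $c\le R$, it follows that $\sqrt T\le c$ on this event.

Now diagonalize $S$. Up to an additive constant, $Q$ equals $\sum_{i\le q}(w_i+\sigma_iZ_i)^2$ with $\sigma_i\in[0,1]$ and $\sum_{i\le q}w_i^2\le m^2$. Lemma~\ref{lem:compare} gives
\[
P(T\le c^2)\ge P(Q-\E Q\le x)\ge P\big(\chi^2_q(m^2)\le q+m^2+x\big)=P\big(\chi^2_q(m^2)\le c^2\big).
\]

(b) Let $M$ be the sphere of radius $R=p/2m$ in $\R^{p+1}\times\{0\}\subseteq\R^{p+q}$, and let $\theta=Re_1$. Its curvature is $1/R$. With $Z\sim N(0,I_{p+1})$,
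\[
T=\big(|Re_1+Z|-R\big)^2+\chi^2_{q-1},
\]
where the two terms are independent and the second is zero if $q=1$. As $p\to\infty$,
\[
|Re_1+Z|-R=\frac{2RZ_1+|Z|^2}{|Re_1+Z|+R}=Z_1+m+o_p(1).
\]
Hence $T$ converges in distribution to $\chi^2_q(m^2)$.\qed

\textbf{Proof of Theorem~\ref{thm:poly}.}

(a) \emph{Lower bound.} Apply Theorem~\ref{thm:needle}(a) with $q=1$ and $h=\tilde g$. We may write $X=a+\xi e$, where $|e|\le1$ and $\xi$ is independent of $(a,e)$. Given $(a,e)$, the polynomial
\[
\varphi(t)=\tilde g(a+te)-g(\theta)
\]
has degree at most $\ell$ and satisfies $\E\varphi(\xi)=0$. If $\varphi\equiv0$, then $\tilde T(g(\theta))=0$. Otherwise each real zero $t$ of $\varphi$ gives $\tilde T(g(\theta))\le|\xi-t|^2$. In both cases the conditional probability that $\tilde T(g(\theta))\le c^2$ is at least $F_\ell(c)$.

\emph{Upper bound.} Fix a polynomial $\varphi$ allowed in the definition of $F_\ell$, and let $f(t)=\E\varphi(t+\xi)$. Then $f(0)=0$ and
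\[
\varphi=e^{-\Delta/2}f=\sum_j\frac{(-1)^j\,\E\xi^{2j}}{(2j)!}\,f^{(2j)}.
\]
Let $\omega$ be uniform on the unit sphere of $\R^K$. For $(t,y)\in\R\times\R^K$, define
\[
g_K(t,y)=\E f(t+i\omega'y)=\sum_j\frac{(-1)^j\,|y|^{2j}\,\E\omega_1^{2j}}{(2j)!}\,f^{(2j)}(t).
\]
This is a real polynomial of degree at most $\ell$, and $g_K(0,0)=0$. It is harmonic, because $f(t+i\omega'y)$ is harmonic for each unit vector $\omega$.

Take $\theta=0$ and $X=(\xi,Y_1,\dots,Y_K)$, where the $Y_k$ form one independent standard normal sequence. As $K\to\infty$ we have $K^j\,\E\omega_1^{2j}\to\E\xi^{2j}$. Almost surely, $|y|^2/K\to1$ uniformly over the ball of radius $c$ around $X$. Hence $g_K(t,y)-\varphi(t)\to0$ uniformly over that ball.

If $\dist(\xi,\varphi^{-1}(0))>c$, it follows that $g_K$ has no zero in the ball for large $K$. By Fatou's lemma,
\[
\limsup_{K\to\infty}P\big(\tilde T(0)\le c^2\big)\le P\big(\dist(\xi,\varphi^{-1}(0))\le c\big).
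\]
Take the infimum over $\varphi$.

(b) A nonzero polynomial of degree at most two with mean zero is a multiple of $t$, or of $t^2-bt-1$ for some $b$. In the second case its zeros are, up to reflection, $r$ and $-1/r$ with $r\ge1$. The first case is the limit $r\to\infty$. This gives the formula. The numerical bound is Lemma~\ref{lem:two}.

(c) Gauss--Hermite quadrature with $k$ nodes has positive weights and is exact up to degree $2k-1$. Its nodes lie in $[-t_k,t_k]$. So every admissible $\varphi$ has a zero $t$ in that interval, and
\[
P\big(\dist(\xi,\varphi^{-1}(0))\le c\big)\ge P(|\xi-t|\le c)\ge P(|\xi-t_k|\le c).
\]
For the converse, let $\psi(t)=\mathit{He}_k(t)/(t-t_k)$. For $\eta>0$, put
\[
\varphi_\eta(t)=(t-s_\eta)\big(\psi(t)^2+\eta\big),\qquad s_\eta=\frac{\E[\xi(\psi(\xi)^2+\eta)]}{\E[\psi(\xi)^2+\eta]}.
\]
This polynomial has degree $2k-1$ and mean zero, and $s_\eta$ is its only real zero. By orthogonality,
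\[
\E[(\xi-t_k)\psi(\xi)^2]=\E[\mathit{He}_k(\xi)\psi(\xi)]=0.
\]
So $s_\eta\to t_k$ as $\eta\to0$.\qed

\textbf{Proof of Theorem~\ref{thm:asy}.}

Choose a subsequence, and distributions $P_n$, along which the coverage probability converges to its lower limit. Write $\theta_n=\theta_{P_n}$ and
\[
s_n=|\nabla g(\theta_n)|/r_n+\|\nabla^2g(\theta_n)\|/r_n^2.
\]
By Assumption~\ref{as:asy}(i), $r_n^2s_n$ is bounded away from zero. Passing to a further subsequence, we may assume that
\[
\Sigma_{P_n}\to\Sigma,\qquad\frac{\nabla g(\theta_n)}{r_ns_n}\to b,\qquad\frac{\nabla^2g(\theta_n)}{r_n^2s_n}\to H,\qquad|b|+\|H\|=1.
\]
The Hessian is uniformly continuous near $\Theta$. Taylor's theorem therefore gives
\[
\frac{g(\theta_n+u/r_n)-g(\theta_n)}{s_n}\to b'u+\tfrac12u'Hu
\]
locally uniformly in $u$. For the same reason, $\hat b/s_n\to\frac12\tr(\Sigma H)$ in probability.

With probability tending to one, the random function
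\[
G_n(z)=\frac{g(\hat\theta+\hat\Sigma^{1/2}z/r_n)-\hat b-g(\theta_n)}{s_n},\qquad|z|\le c,
\]
is well defined. It converges in distribution, in the uniform norm, to $z\mapsto G(Z+z)$, where
\[
G(z)=b'\Sigma^{1/2}z+\tfrac12z'\Sigma^{1/2}H\Sigma^{1/2}z-\tfrac12\tr(\Sigma H).
\]
By the intermediate value theorem, $g(\theta_n)\in\mathrm{CI}_n(c)$ whenever $\min G_n<0<\max G_n$. This condition defines an open set of functions. By the Portmanteau theorem, the limiting coverage is at least
\begin{equation}\label{eq:signs}
P\Big(\min_{|z|\le c}G(Z+z)<0<\max_{|z|\le c}G(Z+z)\Big).
\end{equation}

The quadratic $G$ is nonconstant and $\E G(Z)=0$, so $G$ takes both signs. A local extremum of a quadratic is global. Hence $G$ takes both signs in every neighborhood of each of its zeros. So \eqref{eq:signs} is at least $P(\dist(Z,G^{-1}(0))<c)$.

Apply Theorem~\ref{thm:poly}(a) at the origin to the quadratic $\E G(\cdot+Z)$. This quadratic vanishes at the origin and its unbiased estimator is $G$. The last probability is therefore at least $\sup_{c'<c}F_2(c')$. The formula in Theorem~\ref{thm:poly}(b) expresses $F_2$ as an infimum of functions with a common Lipschitz constant. So $F_2$ is continuous, and the supremum equals $F_2(c)$.\qed

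\textbf{Proof of Theorem~\ref{thm:exact}.}

Take the decomposition in Theorem~\ref{thm:needle}(a). Write $S=LL'$, where $L\in\R^{d\times q}$ is a measurable function of $S$. Then $\|L\|\le1$. We may realize $X$ as $a+LZ$, with $Z\sim N(0,I_q)$ independent of $(a,L)$. On the event $|Z|\le c$,
\[
\E\,h(X)=\mu_h(a,S)=\mu_h(X-LZ,LL')\in\mathcal C_h(X).
\]
This event has probability $P(\chi^2_q\le c^2)$.\qed

\subsection{Lemmas}

\begin{lem}\label{lem:convex}
Let $Y=|w+DZ|^2$ for a vector $w$ and a matrix $D$. Then $t\mapsto P(Y>t)$ is convex on $[\E Y,\infty)$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:needle}(a) with $q=1$ and $h(z)=|w+Dz|^2$. The law of $Y$ is a mixture of laws of variables $s+(\nu+\sigma\xi)^2$, where $s,\nu,\sigma\ge0$ and $s+\nu^2+\sigma^2=\E Y$. It suffices to treat one such variable.

If $\sigma=0$, its tail probability is zero on $[\E Y,\infty)$. If $\sigma>0$, its density at $s+u^2$, for $u>0$, is proportional to
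\[
u^{-1}\Big(e^{-(u-\nu)^2/2\sigma^2}+e^{-(u+\nu)^2/2\sigma^2}\Big).
\]
This is decreasing for $u\ge\nu$. So the tail probability is convex on $[s+\nu^2,\infty)$, which contains $[\E Y,\infty)$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $Q=\sum_{i\le q}(w_i+\sigma_iZ_i)^2$, with $\sigma_i\in[0,1]$ and $|w|\le m$. For every $x\ge x_q$,
\[
P(Q-\E Q>x)\le P\big(\chi^2_q(m^2)-q-m^2>x\big).
\]
If all $\sigma_i$ equal one, the inequality holds for every $x\ge2$.
\end{lem}

\begin{proof}
We first raise each $\sigma_i$ to one and then raise $|w|$ to $m$. We show that neither operation lowers the centered tail probability.

Let $\rho$ be a smooth nondecreasing function that equals $0$ on $(-\infty,x]$ and $1$ on $[x+\eta,\infty)$. Suppose $W$ is a random variable whose tail probability is convex on $[x,\infty)$. Since $\rho'$ is nonnegative and supported in $[x,x+\eta]$,
\begin{equation}\label{eq:pos}
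\E\rho''(W)=\int\rho'''(t)\,P(W>t)\,dt\ge0.
\end{equation}

\emph{Step 1: the variances, when $q\ge2$.} Write $v=\sigma_j^2$. The $j$-th term contributes the factor
\[
(1-2iuv)^{-1/2}\exp\Big(\frac{iuw_j^2}{1-2iuv}-iu(v+w_j^2)\Big)
\]
to the characteristic function of $Q-\E Q$. The logarithmic derivative of this factor in $v$ is
\[
2(iu)^2\Big[\frac{v}{1-2iuv}+\frac{w_j^2}{(1-2iuv)^2}\Big].
\]
Fourier inversion, applied to the Schwartz function $\rho'$, gives
\[
\frac{\partial}{\partial v}\E\rho(Q-\E Q)=2v\,\E\rho''(Q+v\chi^2_2-\E Q)+2w_j^2\,\E\rho''(Q+v\chi^2_4-\E Q),
\]
where the chi-square variables are independent of $Q$. Both $Q+v\chi^2_2$ and $Q+v\chi^2_4$ have the form in Lemma~\ref{lem:convex}. Their means are at most $\E Q+4\le\E Q+x$. By \eqref{eq:pos} the derivative is nonnegative. Letting $\eta\to0$, we conclude that $P(Q-\E Q>x)$ is nondecreasing in each $\sigma_j\in[0,1]$.

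\emph{Step 2: the variance, when $q=1$.} We may assume $w\ge0$. If $\sigma=0$ the tail probability is zero, so let $\sigma>0$. Put $u=\sqrt{w^2+\sigma^2+x}$. Then
\[
\{Q-\E Q\le x\}=\Big\{-\frac{u+w}{\sigma}\le Z_1\le\frac{u-w}{\sigma}\Big\}.
\]
The ratio $(u+w)/\sigma$ is decreasing in $\sigma$. The derivative of $(u-w)/\sigma$ has the sign of $\sigma^2-u(u-w)$. This is nonpositive, because
\[
u(u-w)\ge\frac{u^2-w^2}{2}=\frac{\sigma^2+x}{2}\ge\sigma^2.
\]
So the interval shrinks as $\sigma$ increases to one.

\emph{Step 3: the noncentrality.} Now $Q\sim\chi^2_q(\lambda)$ with $\lambda=|w|^2$. The characteristic function of $Q-\E Q$ has logarithmic derivative $2(iu)^2/(1-2iu)$ in $\lambda$. Hence
\[
\frac{\partial}{\partial\lambda}\E\rho(Q-\E Q)=2\,\E\rho''(Q+\chi^2_2-\E Q).
\]
For $x\ge2$ this is nonnegative, by Lemma~\ref{lem:convex} and \eqref{eq:pos}. Increase $\lambda$ to $m^2$ and let $\eta\to0$.
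\end{proof}

\begin{lem}\label{lem:two}
$\sup_{r\ge1}P\big(\min\{|\xi-r|,|\xi+1/r|\}>2\big)<0.05$.
\end{lem}

\begin{proof}
Put $x=1/r\in(0,1]$, and call the probability $\pi(x)$. Let
\[
s(x)=P(|\xi+x|>2),\qquad k(x)=P(|\xi-1/x|\le2).
\]
Both functions are increasing. For $x\le1/4$ the intervals of radius $2$ around $-x$ and $1/x$ are disjoint, so $\pi(x)=s(x)-k(x)$. The normal table gives
\begin{align*}
\pi(x)&\le s(0.2)<0.0499 &&\text{on }(0,0.2],\\
\pi(x)&\le s(0.22)-k(0.2)<0.0508-0.0013 &&\text{on }[0.2,0.22],\\
\pi(x)&\le s(0.25)-k(0.22)<0.0523-0.0054 &&\text{on }[0.22,0.25].
\end{align*}
For $x\in[1/4,1]$, the gap $(2-x,\,1/x-2)$ between the two intervals is empty unless $x<2-\sqrt3$. In that case it lies in $(1.73,2)$. Therefore
\[
\pi(x)\le P(\xi<-2.25)+P(1.73<\xi<2)+P(\xi>3)<0.033.\qedhere
\]
\end{proof}

\end{document}
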